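\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\SC}{SC}
\DeclareMathOperator{\fav}{top}
\DeclareMathOperator{\loss}{loss}
\newcommand{\OPT}{\mathrm{OPT}}
\renewcommand{\succeq}{\succcurlyeq}

\title{The Power and Limits of Randomization for Decisive Voters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study randomized voting in the metric distortion model when voters are $\alpha$-decisive, meaning that each voter's distance to her favorite candidate is at most $\alpha$ times her distance to any other. Gkatzelis, Halpern, and Shah showed that the best deterministic distortion is $2+\alpha$ when the number of candidates is unbounded. They placed the best randomized distortion in $[(3+\alpha)/2,\,2+\alpha]$ and asked whether the upper end can be beaten.

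We show that neither end of this interval is the truth, for any $\alpha<1$. For the lower bound, we construct elections in which all voters follow one common order but each demotes a random set of candidates. They force distortion greater than $1+(1+\alpha)^2/(2\alpha+\sqrt{3+\alpha^2})$. For $\alpha=0$ they force distortion $1.6141\ldots$, improving the best known bound of $1+1/\sqrt3=1.5773\ldots$. For the upper bound, we give one polynomial-time rule, independent of $\alpha$, with distortion at most $1+\frac{37}{38}(1+\alpha)$ for every $\alpha\in[0,1]$. We do not determine the optimal distortion for any value of $\alpha$.
\end{abstract}

\section{Introduction}

A set of voters and a set of candidates occupy unknown points of a metric space. Each voter reports the candidates in order of their distance from her, and a voting rule must use these reports to pick a candidate whose average distance to the voters is small. The \emph{distortion} of the rule is the largest factor by which its expected cost can exceed that of the best candidate~\cite{ABP15}.

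Voters are often much closer to their first choice than to anything else. Anshelevich and Postl~\cite{AP17} measure this by a parameter $\alpha\in[0,1]$. The value $\alpha=1$ imposes no restriction. At $\alpha=0$, every voter's own location is available as a candidate, as when a facility may be built at the site of any customer or at some additional sites.

For deterministic rules, Gkatzelis, Halpern, and Shah~\cite{GHS20} proved that the optimal distortion is $2+\alpha$ as the number of candidates grows. For the corresponding randomized optimum $\rho^*(\alpha)$ they obtained
\[
\frac{3+\alpha}{2}\;\le\;\rho^*(\alpha)\;\le\;2+\alpha,
\]
and they singled out the question of whether randomization can get below $2+\alpha$.

Most later work concerns $\alpha=1$. The lower bound there was raised above $2$ in~\cite{CR22,PS21} and stands at $2.1126$~\cite{CR22}. The upper bound was first brought below $3$ by Charikar, Ramakrishnan, Wang, and Wu~\cite{CRWW24}. It was improved in~\cite{Fra26,Ye26,Sha26}, and it stands at $2.1248$ by work of Cai et al.~\cite{CFH26}. This last bound applies to every $\alpha$, and it beats $2+\alpha$ when $\alpha>0.1248$. At the other end, a very recent paper on ordinal graph optimization~\cite{OGO26} gives $1+1/\sqrt3\le\rho^*(0)\le 7/4$. We know of no earlier bound below $2+\alpha$ for $0<\alpha\le0.1248$.

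\subsection{Our Results \& Techniques}

Our main result is a lower bound.

\begin{theorem}\label{thm:lower}
Let $\alpha\in[0,1)$ and $\gamma=(1-\alpha)^2/(1+\alpha)$. Let $A:[0,1]\to\mathbb R$ solve
\begin{equation}\label{eq:ode}
A'(u)=\frac{(1+\alpha)(1-u)}{1-\alpha+\gamma u+2A(u)},\qquad A(0)=0 .
\end{equation}
Then
\[
\rho^*(\alpha)\;\ge\;1+\frac{(1+\alpha)^2}{1+\alpha+2A(1)} .
\]
\end{theorem}

\begin{corollary}\label{cor:lower}
For every $\alpha\in[0,1)$,
\[
\rho^*(\alpha)\;>\;1+\frac{(1+\alpha)^2}{2\alpha+\sqrt{3+\alpha^2}}\;>\;\frac{3+\alpha}{2}.
\]
Moreover,
\[
\rho^*(0)\;\ge\;1+\frac{1}{2e^{\arccos(3/4)/\sqrt7}-1}\;=\;1.6141\ldots
\]
\end{corollary}

The hard elections have two kinds of candidates. Each voter has a \emph{personal} candidate, whom she ranks first. There is also a long list of \emph{centers}. A voter ranks most centers above the other voters' personal candidates, in list order, but she \emph{demotes} a random subset of them to the bottom of her ballot.

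Suppose that a center $c$ is secretly the good candidate. A voter who prefers a later center to $c$ must have demoted $c$, and we place such voters far from $c$. The triangle inequality then allows later centers to be unusually far from the voters who demote them. Early centers do not suffer from this effect, so we demote them more often. Equation~\eqref{eq:ode} describes the demotion rates at which all candidates are equally bad choices.

Our second result answers the question of~\cite{GHS20} for all $\alpha$ at once.

\begin{theorem}\label{thm:upper}
There is a polynomial-time randomized rule that, for every $\alpha\in[0,1]$, has distortion at most $1+\frac{37}{38}(1+\alpha)$ for $\alpha$-decisive metrics.
\end{theorem}

The proof revolves around one number: how often the optimal candidate loses to the top choice of a random voter. When this number is large, a rule that samples top choices does well. When it is small, a maximal lottery that penalizes such losses does well. Theorem~\ref{thm:upper} is the best upper bound we know of for $0<\alpha\le0.155$. At $\alpha=0$ and for larger $\alpha$, the bounds of~\cite{OGO26} and~\cite{CFH26} are stronger.

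These results fall short of identifying $\rho^*(\alpha)$, and they do not improve either bound at $\alpha=1$. Section~\ref{sec:model} sets up the model. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and upper bounds. Section~\ref{sec:related} records the ideas we borrow, and Section~\ref{sec:disc} lists open problems.

\section{Model}\label{sec:model}

Let $V$ be a set of $n$ voters and $C$ a finite set of candidates, located at points of a metric space with distance $d$. Several of them may share a point. The \emph{social cost} of a candidate is $\SC(c)=\frac1n\sum_{i\in V}d(i,c)$. For a lottery $q$ over $C$, we write $\SC(q)=\E_{c\sim q}[\SC(c)]$.

\paragraph{Preference Profiles.}
Voter $i$ has a linear order $\succ_i$ on $C$, with first element $\fav(i)$. We write $c\succeq_i c'$ if $c=c'$ or $c\succ_i c'$. The metric is \emph{consistent} with the profile if $c\succ_i c'$ implies $d(i,c)\le d(i,c')$.

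\paragraph{Decisiveness and Distortion.}
A consistent metric is \emph{$\alpha$-decisive} if $d(i,\fav(i))\le\alpha\, d(i,c)$ for every voter $i$ and every $c\ne\fav(i)$. A randomized rule maps profiles to lotteries. Its \emph{distortion for $\alpha$-decisive metrics} is the least $\rho$ such that its output $q$ satisfies $\SC(q)\le\rho\min_c\SC(c)$ for every profile and every consistent $\alpha$-decisive metric. The numbers of voters and candidates are unrestricted. We let $\rho^*(\alpha)$ be the infimum of this quantity over all rules.

\medskip
The following standard fact lets us describe a metric by its voter--candidate distances alone.

\begin{lemma}\label{lem:extend}
Suppose that $d:V\times C\to\mathbb R_{\ge0}$ satisfies
\begin{equation}\label{eq:quad}
|d(i,c)-d(j,c)|\le d(i,c')+d(j,c')
\end{equation}
for all distinct $i,j\in V$ and all $c,c'\in C$. Then $V\cup C$ can be placed in a metric space with these distances.
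\end{lemma}

\begin{proof}
Give the edges of the complete bipartite graph on $V\cup C$ the lengths $d$. By~\eqref{eq:quad}, replacing a path $i,c',j,c$ by the edge $i,c$ never increases its length. Hence shortest-path distances agree with $d$ on $V\times C$. Now identify points at distance zero.
\end{proof}

\section{The Limits of Randomized Rules}\label{sec:lower}

Fix $\alpha\in[0,1)$ and put $X=2/(1+\alpha)$. We will use the relations
\begin{equation}\label{eq:X}
1<X\le2,\qquad X+\alpha X=2,\qquad \alpha+2X=3+\gamma .
\end{equation}

\subsection{Demotion Elections}

\begin{definition}
A \emph{demotion election} has \emph{centers} $c_1,\dots,c_L$ and one \emph{personal candidate} $p_i$ for each voter $i$. Each voter $i$ has a \emph{demoted set} $B_i\subseteq\{1,\dots,L\}$. From best to worst, she ranks
\begin{enumerate}
\item her own candidate $p_i$;
\item the centers $c_s$ with $s\notin B_i$, by increasing index;
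\item the other personal candidates, in any order;
\item the centers $c_s$ with $s\in B_i$, by increasing index.
\end{enumerate}
\end{definition}

For each $r\in\{1,\dots,L\}$ we define distances $d_r$ that favor the center $c_r$. Call voter $i$ \emph{near} if $r\notin B_i$ and \emph{far} if $r\in B_i$. Her distances are given in the following table, whose rows appear in the order of her ranking.

\begin{center}
\begin{tabular}{lcc}
\toprule
Candidate & $i$ is near & $i$ is far\\
\midrule
$p_i$ & $\alpha$ & $\alpha X$\\
$c_s$ with $s\notin B_i$ and $s\le r$ & $1$ & $X$\\
$c_s$ with $s\notin B_i$ and $s>r$ & $2+\alpha$ & $X$\\
$p_j$ with $j\ne i$ & $2+\alpha$ & $X$\\
$c_s$ with $s\in B_i$ and $s\le r$ & $3$ & $X$\\
$c_s$ with $s\in B_i$ and $s>r$ & $\alpha+2X$ & $X+2$\\
\bottomrule
\end{tabular}
\end{center}

In particular, near voters are at distance $1$ from $c_r$, and far voters are at distance $X$ from it.

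\begin{lemma}\label{lem:metric}
For every demotion election and every $r$, the distances $d_r$ come from a consistent $\alpha$-decisive metric.
\end{lemma}

\begin{proof}
By~\eqref{eq:X}, both columns of the table are nondecreasing. In each column, the first entry is $\alpha$ times the second. This gives consistency and decisiveness, so it remains to check~\eqref{eq:quad} for distinct voters $i$ and $j$.

\emph{Both voters are near.} The sum $d_r(i,c')+d_r(j,c')$ equals $2+2\alpha$ if $c'\in\{p_i,p_j\}$, and it is at least $2$ otherwise. The distances from near voters to a fixed candidate $c$ lie in
\begin{itemize}
\item $\{\alpha,\,2+\alpha\}$ if $c$ is personal;
\item $\{1,\,3\}$ if $c=c_s$ with $s\le r$;
\item $\{2+\alpha,\,\alpha+2X\}$ if $c=c_s$ with $s>r$.
\end{itemize}
Since $X\le2$, each of these sets has diameter at most $2$.

\emph{Both voters are far.} The sum equals $\alpha X+X=2$ if $c'\in\{p_i,p_j\}$, and it is at least $2X\ge2$ otherwise. The distances from far voters to a fixed candidate lie in $\{\alpha X,X\}$ or in $\{X,X+2\}$. So they differ by at most $2$.

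\emph{Voter $i$ is near and voter $j$ is far.} The sum equals $\alpha+X$ for $c'=p_i$, equals $2+\alpha+\alpha X$ for $c'=p_j$, and is at least $1+X$ otherwise. So it is always at least $\alpha+X$. We check that $\Delta=|d_r(i,c)-d_r(j,c)|$ is at most $\alpha+X$ for every $c$.
\begin{itemize}
\item For $c=p_i$, we have $\Delta=X-\alpha$.
\item For $c=p_j$, we have $\Delta=2+\alpha-\alpha X=\alpha+X$.
\item For any other personal candidate, $\Delta=2+\alpha-X\le\alpha+X$.
\item For $c=c_s$ with $s\le r$, the value $\Delta$ is $X-1$ or $3-X$. The latter is at most $\alpha+X$ because $\alpha+2X\ge3$.
\item For $c=c_s$ with $s>r$, we have $d_r(i,c)-d_r(j,c)\le(\alpha+2X)-X=\alpha+X$. In the other direction, $d_r(j,c)-d_r(i,c)\le(X+2)-(2+\alpha)=X-\alpha$.
\end{itemize}
Lemma~\ref{lem:extend} now applies.
\end{proof}

\subsection{Choosing the Demotion Rates}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
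The right-hand side of~\eqref{eq:ode} is smooth, nonnegative, and bounded for $u\in[0,1]$ and $A\ge0$, since its denominator is at least $1-\alpha$. So~\eqref{eq:ode} has a unique solution on $[0,1]$, and this solution is smooth and nondecreasing. Define
\[
\beta(u)=\frac{A'(u)}{1+A'(u)}\in[0,1).
\]
Substituting~\eqref{eq:ode} gives the identity
\begin{equation}\label{eq:equalize}
\beta(u)\bigl[(1-\alpha+\gamma)u+2A(u)+2(1-u)\bigr]=(1+\alpha)(1-u).
\end{equation}

Fix $L$. For $r=1,\dots,L$, set $\beta_r=\beta(r/L)$ and $w_r=(1+A'(r/L))/L$. Then
\begin{equation}\label{eq:weights}
w_r(1-\beta_r)=\frac1L,\qquad w_r\beta_r=\frac{A'(r/L)}{L}.
\end{equation}
For each $n$, choose a demotion election with $n$ voters. Do this so that, as $n\to\infty$, the empirical distribution of the sets $B_i$ converges to the distribution that includes each index $r$ independently with probability $\beta_r$. Below, $o(1)$ refers to $n\to\infty$ with $L$ fixed. The constants in $O(1/L)$ depend only on $\alpha$.

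Let $\SC_r$ denote social cost under $d_r$, and define
\[
K=\sum_{r=1}^L w_r\SC_r(c_r),\qquad
G(c)=\sum_{r=1}^L w_r\bigl(\SC_r(c)-\SC_r(c_r)\bigr).
\]
Consider a rule with distortion $\rho$, and let $q$ be its output on this election. By Lemma~\ref{lem:metric}, $\SC_r(q)\le\rho\SC_r(c_r)$ for every $r$. Multiplying by $w_r$ and summing yields
\begin{equation}\label{eq:yao}
\rho\;\ge\;1+\frac{\min_{c\in C}G(c)}{K}.
\end{equation}
We estimate the two quantities on the right.

\emph{The benchmark.} We have $\SC_r(c_r)=(1-\beta_r)+X\beta_r+o(1)$. By~\eqref{eq:weights} and a Riemann sum,
\[
K=1+XA(1)+O(1/L)+o(1).
\]

\emph{Personal candidates.} Compare $p_j$ with $c_r$ under $d_r$. Every near voter other than $j$ pays $1+\alpha$ more for $p_j$, and every far voter other than $j$ pays the same for both. The difference for voter $j$ herself is at most $2$ below these values. Hence, uniformly in $j$,
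\[
G(p_j)\;\ge\;\sum_{r=1}^L w_r(1-\beta_r)(1+\alpha)-o(1)\;=\;1+\alpha-o(1).
\]

\emph{Centers.} Compare $c_s$ with $c_r$ under $d_r$.
\begin{itemize}
\item Let $r<s$. A near voter pays $1+\alpha$ more for $c_s$ if she does not demote it, and $\alpha+2X-1=2+\gamma$ more if she does. A far voter pays $2$ more if she demotes $c_s$, and nothing more otherwise.
\item Let $r>s$. A near voter who demotes $c_s$ pays $2$ more for it. Every other voter pays nothing more.
\end{itemize}
By independence, $\SC_r(c_s)-\SC_r(c_r)$ is therefore equal, up to $o(1)$, to
\[
\begin{cases}
(1-\beta_r)\bigl[1+\alpha+(1-\alpha+\gamma)\beta_s\bigr]+2\beta_r\beta_s & \text{if } r<s,\\[2pt]
2(1-\beta_r)\beta_s & \text{if } r>s.
\end{cases}
\]
Write $u=s/L$. Summing with the weights~\eqref{eq:weights}, and then using~\eqref{eq:equalize}, we get
\begin{align*}
G(c_s)&=\frac{s-1}{L}\bigl[1+\alpha+(1-\alpha+\gamma)\beta_s\bigr]
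+2\beta_s\sum_{r<s}\frac{A'(r/L)}{L}+2\beta_s\frac{L-s}{L}+o(1)\\
&=(1+\alpha)u+\beta(u)\bigl[(1-\alpha+\gamma)u+2A(u)+2(1-u)\bigr]+O(1/L)+o(1)\\
&=1+\alpha+O(1/L)+o(1).
\end{align*}

Substitute these estimates in~\eqref{eq:yao}, let $n\to\infty$, and then let $L\to\infty$. This gives
\[
\rho\;\ge\;1+\frac{1+\alpha}{1+XA(1)}\;=\;1+\frac{(1+\alpha)^2}{1+\alpha+2A(1)}.\qedhere
\]
\end{proof}

\subsection{Evaluating the Bound}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
Let $\kappa=A(1)$. Multiplying~\eqref{eq:ode} by its denominator and integrating over $[0,1]$ gives
\[
(1-\alpha)\kappa+\kappa^2+\gamma\int_0^1uA'(u)\,du=\frac{1+\alpha}{2}.
\]
The integral term is positive, so $2\kappa<\sqrt{3+\alpha^2}-(1-\alpha)$. Theorem~\ref{thm:lower} now gives the first inequality. The second is equivalent to $\sqrt{3+\alpha^2}<2$.

Now let $\alpha=0$. The function $Z(u)=1+u+2A(u)$ is the unique solution of
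\[
Z'=1+\frac{2(1-u)}{Z},\qquad Z(0)=1 .
\]
We solve this equation parametrically. Put $\omega=\sqrt7/2$ and $\varphi=\arccos(3/4)$, and define
\[
y(t)=\frac{4}{\sqrt7}\,e^{t/2}\sin(\varphi-\omega t),\qquad z(t)=-y'(t).
\]
Then $y(0)=z(0)=1$. Also $y''=y'-2y$, that is, $z'=z+2y$.

On $[0,t^*]$, where $t^*=\varphi/\omega$, we have $y\ge0$ and hence $z\ge1$. So $u=1-y(t)$ increases from $0$ to $1$ on this interval, and $dz/du=1+2(1-u)/z$. It follows that
\[
2+2\kappa=Z(1)=z(t^*)=2e^{t^*/2}=2e^{\varphi/\sqrt7}.
\]
Theorem~\ref{thm:lower} gives $\rho^*(0)\ge1+1/(1+2\kappa)=1+1/(2e^{\varphi/\sqrt7}-1)$.
\end{proof}

\section{The Power of Randomized Rules}\label{sec:upper}

In this section, $i,j,j',k$ are independent uniformly random voters. Define the \emph{loss} of a candidate $c$ by
\[
\loss(c)=\Pr[\fav(j)\succ_i c].
\]
The loss depends only on the profile. Our rule mixes two lotteries.

\begin{definition}[Lottery $q_1$]
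With probability $2/3$, output $\fav(j)$. With probability $1/3$, output whichever of $\fav(j)$ and $\fav(j')$ voter $k$ prefers.
\end{definition}

\begin{definition}[Lottery $q_2$]
Let $F=\{c\in C:\loss(c)\le1/3\}$. If $F$ is empty, let $q_2=q_1$. Otherwise, for $c,c'\in F$, put
\[
M(c',c)=\Pr[c'\succ_i c]-\Pr[c\succ_i c']+9\bigl(\loss(c)-\loss(c')\bigr).
\]
Let $q_2$ be a lottery on $F$ with $\E_{c\sim q_2}[M(c',c)]\le0$ for every $c'\in F$.
\end{definition}

The matrix $M$ is skew-symmetric, so the zero-sum game it defines has value zero. Thus $q_2$ exists and can be found by linear programming. Our rule outputs
\[
q=\tfrac{18}{19}\,q_1+\tfrac1{19}\,q_2 .
\]

For the analysis, fix a consistent $\alpha$-decisive metric and an optimal candidate $o$. Write
\[
\OPT=\SC(o),\qquad x_c=d(o,c),\qquad T=\E[x_{\fav(j)}].
\]
If $\fav(j)\ne o$, then $x_{\fav(j)}\le d(j,o)+d(j,\fav(j))\le(1+\alpha)\,d(j,o)$. If $\fav(j)=o$, then $x_{\fav(j)}=0$. Therefore
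\begin{equation}\label{eq:T}
T\le(1+\alpha)\,\OPT.
\end{equation}
Consistency and the triangle inequality also give
\begin{equation}\label{eq:excess}
d(i,c)-d(i,o)\le x_{c'}\qquad\text{whenever }c\succeq_i c'.
\end{equation}

\begin{lemma}\label{lem:q1}
$\SC(q_1)-\OPT\le(1+\alpha)\,\OPT\cdot\bigl(1-\tfrac13\loss(o)\bigr)$.
\end{lemma}

\begin{proof}
Let $m_i(c)=\min\{x_{c'}:c\succeq_i c'\}$. By~\eqref{eq:excess},
\[
\SC(q_1)-\OPT\le\int_0^\infty\Pr_{c\sim q_1,\,i}[m_i(c)>t]\,dt .
\]
Fix $t\ge0$, and let $J=\{c:x_c>t\}$. Put
\[
\pi=\Pr[\fav(j)\in J],\qquad
s=\Pr\bigl[\fav(j)\in J\text{ and }\fav(j)\succ_i c'\text{ for some }c'\notin J\bigr].
\]
For the first branch of $q_1$, we have $\Pr[m_i(\fav(j))>t]=\pi-s$.

In the second branch, $m_i(c)>t$ requires $c\in J$. This happens only if both sampled top choices lie in $J$, or if exactly one does and voter $k$ prefers it. The first event has probability $\pi^2$. The second has probability at most $2(1-\pi)s$, because $j'$ is independent of $(j,k)$. Combining the branches,
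\[
\Pr[m_i(c)>t]\;\le\;\tfrac23(\pi-s)+\tfrac13\bigl(\pi^2+2(1-\pi)s\bigr)
\;=\;\pi\Bigl(1-\frac{1-\pi+2s}{3}\Bigr).
\]
Since $o\notin J$, we have $\loss(o)\le(1-\pi)+s$. So the right-hand side is at most $\pi\bigl(1-\frac13\loss(o)\bigr)$. The integral of $\pi$ over $t\ge0$ is $T$, and~\eqref{eq:T} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:q2}
$\SC(q_2)-\OPT\le(1+\alpha)\,\OPT\cdot\bigl(\tfrac12+6\loss(o)\bigr)$.
\end{lemma}

\begin{proof}
If $F$ is empty, then $\loss(o)>1/3$, and the claim follows from Lemma~\ref{lem:q1}. Assume that $F$ is nonempty, and let $c\in F$.

We first show that $c$ is not far from $o$. The event $c\succeq_i\fav(j)$ has probability at least $2/3$. On this event,
\[
x_c\le d(i,o)+d(i,c)\le d(i,o)+d(i,\fav(j))\le2\,d(i,o)+x_{\fav(j)} .
\]
Taking expectations gives $\frac23x_c\le2\,\OPT+T\le3(1+\alpha)\OPT$. So $x_c\le\frac92(1+\alpha)\OPT$.

Next, for all voters $i$ and $j$,
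\[
d(i,c)-d(i,o)\;\le\;\mathbf 1[o\succ_i c]\,x_{\fav(j)}+\mathbf 1[\fav(j)\succ_i c]\,x_c .
\]
Indeed, the left side is nonpositive if $c\succeq_i o$. Otherwise, apply~\eqref{eq:excess} with $c'=\fav(j)$ when $c\succeq_i\fav(j)$, and with $c'=c$ when $\fav(j)\succ_i c$. As $i$ and $j$ are independent, we obtain
\begin{equation}\label{eq:cand}
\SC(c)-\OPT\;\le\;\Pr[o\succ_i c]\,T+\loss(c)\,x_c
\;\le\;(1+\alpha)\,\OPT\cdot\Bigl(\Pr[o\succ_i c]+\tfrac92\loss(c)\Bigr).
\end{equation}

If $o\notin F$, the last factor in~\eqref{eq:cand} is at most $1+\frac32\le\frac12+6\loss(o)$.

If $o\in F$, we use $\Pr[o\succ_i c]+\Pr[c\succ_i o]\le1$ to get
\[
\Pr[o\succ_i c]+\tfrac92\loss(c)\;\le\;\tfrac12+\tfrac12M(o,c)+\tfrac92\loss(o).
\]
The term $M(o,c)$ has nonpositive expectation over $c\sim q_2$. In both cases, averaging~\eqref{eq:cand} over $q_2$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
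By Lemmas~\ref{lem:q1} and~\ref{lem:q2}, $\SC(q)-\OPT$ is at most $(1+\alpha)\OPT$ times
\[
\frac{18}{19}\Bigl(1-\frac{\loss(o)}{3}\Bigr)+\frac1{19}\Bigl(\frac12+6\loss(o)\Bigr)=\frac{37}{38}.
\]
Both lotteries can be computed from the profile in polynomial time.
\end{proof}

\section{Other Related Work}\label{sec:related}

Several ingredients of our proofs are borrowed. Charikar and Ramakrishnan~\cite{CR22} prove lower bounds by playing one metric per candidate against a fixed election, as we do in~\eqref{eq:yao}. The quantity $m_i(c)$ and its decomposition by thresholds come from their biased metrics and the follow-up analysis in~\cite{CRWW24}.

The plan of mixing a maximal lottery~\cite{Kre65,Fis84} with a rule based on top choices is due to~\cite{CRWW24}, and it also underlies~\cite{Fra26,Ye26}. Our lottery $q_2$ is a maximal lottery with an added penalty. The two branches of $q_1$ are Random Dictatorship, analyzed for decisive voters in~\cite{AP17}, and the Random Referee mechanism of Fain, Goel, Munagala, and Prabhu~\cite{FGMP19}.

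The closest work to Theorem~\ref{thm:lower} is~\cite{OGO26}. Its bound of $1+1/\sqrt3$ holds even for peer selection, in which every candidate is also a voter. Our centers cast no ballots, so our improvement applies to $0$-decisive voting but not to that special case. Our proofs use no result from~\cite{OGO26}.

\section{Discussion}\label{sec:disc}

For every $\alpha<1$, the optimal randomized distortion lies strictly between $(3+\alpha)/2$ and $2+\alpha$. Its distance from the deterministic optimum is at least $(1+\alpha)/38$, however many candidates there are. At $\alpha=0$, the remaining interval is $1.6141\le\rho^*(0)\le1.75$.

We do not claim that either of our bounds is tight. The lower bound uses independent demotions, and correlating them may help. It also tends to $2$ as $\alpha\to1$, so it does not capture the effect that gives $2.1126$ in~\cite{CR22}. An election that exploits both effects could be stronger for intermediate $\alpha$. The constant $37/38$ was chosen to keep the proof short.

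Finally, it is open whether peer selection has strictly smaller distortion than general $0$-decisive voting. Corollary~\ref{cor:lower} shows that it does if the bound $1+1/\sqrt3$ is tight for peer selection.

\end{document}
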